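\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ui}{\underline i}
\newcommand{\uj}{\underline j}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\pr}{\operatorname{pr}}

\title{Rigidity and non-liftability of Deligne--Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple algebraic group in characteristic $p$, defined over $\mathbb F_q$ and of $\mathbb F_q$-rank at least three. Let $X(\ui)$ be the smooth compactification of the Deligne--Lusztig variety attached to a word $\ui$ in the simple reflections.

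We prove that $X(\ui)$ does not lift modulo $p^2$ whenever $\ui$ has full support. When $\ui$ is a reduced expression of a twisted Coxeter element, we prove that $X(\ui)$ has no lifting to characteristic zero, and we determine exactly when the first cohomology group of its tangent bundle vanishes. It vanishes in every type and for every $q$, except for six Coxeter elements of the unitary group $SU_7$ (see Theorem \ref{main}).
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $G$ be a simple, simply connected algebraic group over $k$, and let $F$ be the Frobenius endomorphism of an $\mathbb F_q$-structure on $G$. Choose an $F$-stable Borel subgroup $B$ and an $F$-stable maximal torus $T\subset B$, and declare the roots of $B$ to be negative. We write $\alpha_i$, $\omega_i$, $s_i$ $(i\in I)$ for the simple roots, the fundamental weights and the simple reflections. The rule $\omega_{\sigma(i)}\circ F=q\,\omega_i$ defines an automorphism $\sigma$ of the Dynkin diagram. Let $\Gamma$ be the tree whose vertices are the $\sigma$-orbits in $I$, two distinct orbits being joined when they contain adjacent nodes. The number $r$ of its vertices is the $\mathbb F_q$-rank of $G$.

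The Deligne--Lusztig variety of an element $w$ of the Weyl group consists of the points of $G/B$ which are in relative position $w$ to their image under $F$. A reduced expression $w=s_{i_1}\cdots s_{i_\ell}$, which we record as the word $\ui=(i_1,\ldots,i_\ell)$, gives a smooth projective compactification $X(\ui)$ of it, whose boundary $D$ has simple normal crossings (see \cite[9.10, 9.11]{DL}). The construction is a Frobenius twisted form of the Bott--Samelson--Demazure--Hansen (BSDH) variety, and it makes sense for any word. The \emph{support} of $\ui$ is the subgraph of $\Gamma$ spanned by the orbits of its letters. We call $\ui$ a \emph{Coxeter word} if it has exactly one letter from each orbit. In this case $w$ is a twisted Coxeter element, and we call $X(\ui)$ a \emph{Coxeter variety}.

Flag varieties and BSDH varieties are defined over $\mathbb Z$, and much is known about their deformations. By \cite{Dem}, flag varieties are rigid in every characteristic. By \cite{CKP}, the complex BSDH varieties of reduced words are rigid in the simply laced types. In \cite{CK}, it is shown that in type $C$ the rigidity of the BSDH variety of the longest element, written as a power of a Coxeter element, depends on that Coxeter element.

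For Deligne--Lusztig varieties one must first ask whether a lifting to characteristic zero exists at all. The following results are known.
\begin{enumerate}
\item The Coxeter surface of $SL_3$ is the blow-up of $\mathbb P^2$ in its $\mathbb F_q$-points. It lifts, but by \cite{La1} it does not lift modulo $p^2$ together with its boundary. Its analogues in higher dimension, the compactified Drinfeld half-spaces, are used in \cite{La2} to construct non-liftable varieties.
\item In \cite{AZ}, it is shown that the blow-up of $\mathbb P^3$ in its $\mathbb F_p$-points and $\mathbb F_p$-lines lifts to no ring in which $p\neq 0$. This is a Coxeter variety of $SL_4$.
\item In \cite{Ek}, Hirokado's Calabi--Yau threefold in characteristic $3$ is identified with a variety of Deligne--Lusztig type for $SL_4$. It is proved there to be \emph{arithmetically rigid}: if it deforms over an Artin local ring $A$ with residue field $k$, then $pA=0$ and the deformation is trivial.
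\item In \cite{Ch}, it is shown that for $q>2$ the surface of lines on the Fermat threefold of degree $q+1$ lifts neither modulo $p^2$ nor to characteristic zero. This surface is closely related to the Coxeter surfaces of $SU_5$.
\end{enumerate}
The canonical divisor of $X(\ui)$ is known in general (see \cite{Ha} and \cite{GS}). But as far as we know, rigidity and liftability have been decided only in special cases such as those above, by means of explicit projective models. Here we treat these two questions for all types and all $q$.

Let $G$ be of type ${}^2A_6$, so that $G^F=SU_7(q)$, and number the nodes $1,\ldots,6$ along the diagram. We call a Coxeter word \emph{exceptional} if it represents one of
\begin{equation}\label{exc}
s_1s_2s_3,\qquad s_1s_2s_4,\qquad s_6s_2s_3,
\end{equation}
or the image of one of these under $\sigma$. In the other types no word is exceptional. Let $W_2(k)$ be the ring of Witt vectors of length two. Our main result is the following.

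\begin{theorem*}
Assume that $r\geq 3$.
\begin{enumerate}
\item If the support of $\ui$ is $\Gamma$, then $X(\ui)$ does not lift to $W_2(k)$.
\item If $\ui$ is a Coxeter word, then $H^1(X(\ui),T_{X(\ui)})=0$ if and only if $\ui$ is not exceptional. When this holds, $X(\ui)$ is arithmetically rigid.
\item If $\ui$ is a Coxeter word, then $X(\ui)$ does not lift to characteristic zero.
\end{enumerate}
\end{theorem*}

The Coxeter surface of $SL_3$ lifts and has moduli, so the bound on $r$ is sharp in all three statements. If the boundary is required to deform along with the variety, then the exceptions disappear and rank two suffices (see Corollary \ref{pairs}). For words which are not Coxeter words, we do not decide whether $X(\ui)$ without its boundary can lift over a ramified base.

As in \cite{CKP} and \cite{CK}, we filter the tangent bundle by the relative tangent bundles of a tower of $\mathbb P^1$-fibrations. Since $X(\ui)$ is only a subvariety of such a tower, the cohomology of the resulting line bundles cannot be computed one fibration at a time. We use Tango's description of the kernel of Frobenius on $H^1$ (see \cite{Ta}) to pass from $H^1$ to $H^0$. We then control $H^0$ by showing that an effective homogeneous line bundle on a Coxeter variety is the sum of a dominant one and of boundary divisors (see Proposition \ref{sections}). The obstruction to lifting comes from \cite{DI}, applied to a positive line subbundle of $\Omega^1(\log D)$, as in the example of \cite{La1}.

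The sections are arranged as follows. Section 2 collects the basic facts on the varieties $X(\ui)$. In Section 3, we compute the classes of the boundary divisors of a Coxeter variety and solve a system of inequalities attached to them. Sections 4 and 5 deal with $H^0$ and $H^1$ of line bundles, and Section 6 with the tangent bundle. In Section 7, we show that the obstruction to lifting modulo $p^2$ is nonzero. Section 8 contains the proof of the main theorem.

\section{Preliminaries}

Our references for Deligne--Lusztig varieties are \cite{DL}, \cite{Lu} and \cite{DMR}. In this section $G$ may be any simply connected semisimple group with a Frobenius endomorphism $F$. We write line bundles additively, and use the same symbol for a divisor and its line bundle.

Let $B^+$ be the Borel subgroup opposite to $B$, let $U$ and $U^+$ be the unipotent radicals of $B$ and $B^+$, and let $o\in G/B$ be the base point. For $K\subset I$, let $P_K\supset B$ be the corresponding parabolic subgroup. Let $G_K$ be the derived group of its standard Levi subgroup; it is simply connected. Let $\pi_i:G/B\to G/P_{\{i\}}$ be the natural $\mathbb P^1$-fibration.

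We denote by $\cL(\lambda)$ the line bundle on $G/B$ attached to a weight $\lambda$. The relative tangent bundle of $\pi_i$ is $\cL(\alpha_i)$. The bundle $\cL(\omega_j)$ is globally generated, and its linear system contains a unique $B^+$-stable divisor $S_j$. The $S_j$ are the components of the complement of the big cell $U^+o$. The divisor $S_j$ is a pull back under $\pi_i$ for every $i\neq j$, and $F^*S_{\sigma(j)}=qS_j$.

For a word $\ui=(i_1,\ldots,i_\ell)$, put
$$Z=\{(B_0,\ldots,B_\ell)\in (G/B)^{\ell+1}:\ \pi_{i_a}(B_{a-1})=\pi_{i_a}(B_a)\ \text{ for } 1\leq a\leq \ell\},$$
with projections $\pr_0,\ldots,\pr_\ell$. Then $X=X(\ui)$ is the subscheme of $Z$ defined by $B_\ell=F(B_0)$. Let $D_a\subset X$ be defined by $B_{a-1}=B_a$, and let $D=\sum_aD_a$. The finite group $G^F$ acts on $X$ and preserves each $D_a$. We define line bundles on $X$ by
$$L_a=\pr_{a-1}^*\cL(\alpha_{i_a}),\qquad M_a=\pr_a^*\cL(\omega_{i_a})-\pr_{a-1}^*\cL(\omega_{i_a}).$$
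The next two lemmas are essentially known (compare \cite[Section 9]{DL}, \cite[Section 2]{DMR} and \cite{Ha}). We include the proofs in order to have the statements in the form needed here.

\begin{lemma}\label{filtration}\
\begin{enumerate}
\item $X$ is smooth and projective of pure dimension $\ell$. The $D_a$ are smooth divisors which meet transversally. The intersection of any set of them is $X(\uj)$, where $\uj$ is obtained from $\ui$ by deleting the corresponding letters.
\item $D_a=L_a+M_a$ in $\operatorname{Pic}X$.
\item $T_X$ has an increasing filtration with successive quotients $L_1,\ldots,L_\ell$, and the surjection $T_X\to L_\ell$ is the differential of $\pr_{\ell-1}$. The induced filtration of $T_X(-\log D)$ has successive quotients $L_a-D_a=-M_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forgetting $B_0,B_1,\ldots$ in turn writes $\pr_\ell:Z\to G/B$ as a tower of $\mathbb P^1$-fibrations. The $a$-th one is a base change of $\pi_{i_a}$, and it has the section $B_{a-1}=B_a$. Hence the relative tangent bundle $T_{\pr_\ell}$ and its logarithmic subsheaf have filtrations as in (3).

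Let $x\in X$, and let $y_1,y_2,\ldots$ be \'etale coordinates on $G/B$ at $\pr_\ell(x)$. Near $x$, the subscheme $X$ is cut out by the functions $y_j\circ\pr_\ell-y_j\circ F\circ\pr_0$. Since $dF=0$, their differentials are the $d(y_j\circ \pr_\ell)$. So $X$ is smooth and $T_X=T_{\pr_\ell}|_X$. The same argument applies to each subword, which gives (1). By transversality, the logarithmic subsheaf of $T_{\pr_\ell}$ restricts to the kernel of $T_X\to\bigoplus_a\cO_{D_a}(D_a)$, which is $T_X(-\log D)$. This gives (3).

For (2), let $i=i_a$, and consider the fibre product of two copies of $G/B$ over $G/P_{\{i\}}$. The diagonal and $\cL(\alpha_i-\omega_i)\boxtimes\cL(\omega_i)$ both have bidegree $(1,1)$ on the fibres $\mathbb P^1\times\mathbb P^1$. So their difference comes from $G/P_{\{i\}}$. Both restrict to $\cL(\alpha_i)$ on the diagonal, and $\pi_i^*$ is injective on Picard groups. Hence the difference is trivial.
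\end{proof}

\begin{lemma}\label{levi}\
\begin{enumerate}
\item Interchanging two consecutive letters of $\ui$ whose roots are orthogonal does not change the isomorphism class of $(X,D)$.
\item Let $K\subset I$ be a $\sigma$-stable set containing the letters of $\ui$. Then $X$ is a disjoint union of $G^F$-translates of the variety $X_K$ attached to $G_K$ and $\ui$. The bundle $\pr_a^*\cL(\omega_j)$ is trivial on $X_K$ if $j\notin K$, and it restricts to the corresponding bundle for $G_K$ if $j\in K$.
\item If $K$ is a disjoint union of mutually orthogonal $\sigma$-stable subsets, then $X_K$ is the product of the varieties attached to these subsets and to the corresponding subwords.
\end{enumerate}
\end{lemma}

\begin{proof}
For orthogonal $\alpha_i$ and $\alpha_j$, we have $P_{\{i,j\}}/B=\mathbb P^1\times\mathbb P^1$. So, for either order of the two letters, forgetting the middle point $B_a$ is an isomorphism onto the variety of sequences in which $B_{a-1}$ and $B_{a+1}$ have the same image in $G/P_{\{i,j\}}$. This proves (1); it is the argument given for BSDH varieties in \cite[Theorem 3.1]{CK}.

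In (2), all the $B_a$ have the same image in $G/P_K$, and this image is fixed by $F$. The fixed point scheme $(G/P_K)^F$ is finite and reduced, and $G^F$ is transitive on it by Lang's theorem. The fibre over the base point is $X_K$, because $P_K/B$ is the flag variety of $G_K$. The assertions on line bundles hold already on $P_K/B$. In (3), the pair $(G_K,F)$ is a product.
\end{proof}

Let $Y$ be a smooth projective variety and $E$ a divisor on it with simple normal crossings, possibly empty. A deformation of $(Y,E)$ is a flat deformation of $Y$ together with flat deformations of the components of $E$ inside it. Arithmetic rigidity of $(Y,E)$ is defined as in the introduction. We say that $Y$ \emph{lifts to characteristic zero} if it is the closed fibre of a flat proper scheme over a noetherian local domain of characteristic zero with residue field $k$. By Krull's intersection theorem, an arithmetically rigid variety does not lift to characteristic zero.

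\begin{lemma}\label{hull}
If $H^1(Y,T_Y(-\log E))=0$ and $(Y,E)$ does not lift to $W_2(k)$, then $(Y,E)$ is arithmetically rigid.
\end{lemma}

\begin{proof}
An Artin local ring with residue field $k$ is canonically a $W(k)$-algebra. By \cite{Sc}, the deformation functor has a hull $R$. Its tangent space is $H^1(Y,T_Y(-\log E))=0$, so $R$ is a quotient of $W(k)$. There is no $W(k)$-algebra map $R\to W_2(k)$, and hence $R=k$.
\end{proof}

\section{Boundary divisors of Coxeter varieties}

In Sections 3--7, $\ui=(i_1,\ldots,i_r)$ is a Coxeter word and $X=X(\ui)$. The variety $X$ is connected (see \cite[Proposition 4.8]{Lu} or \cite{BR}). In order to apply our results to the strata of $X$, we allow $G$ to be any of the groups $G_K$, where $K$ is the union of the orbits in a connected subgraph of the tree of a simple group. If $r\geq2$, this means that $G$ is simple, or that $G=SL_{r+1}\times SL_{r+1}$ and $F$ exchanges the two factors.

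We denote by $a$ the vertex of $\Gamma$ containing $i_a$. Let $d_a$ be the size of this orbit, and put
$$Q_a=q^{d_a},\qquad H_a=\pr_0^*S_{i_a}.$$
We also write $o$ for the point $(o,\ldots,o)$ of $X$. Since $o\notin S_j$, all the $\pr_c^*S_j$ are effective divisors on $X$. The line bundles $H_a$ are globally generated and $G^F$-linearized.

\begin{lemma}\label{pullback}
Let $j=\sigma^e(i_b)$ with $0\leq e<d_b$. Then we have the equality of divisors
$$\pr_c^*S_j=\begin{cases} q^eH_b & \text{if } e>0,\\ H_b&\text{if } e=0 \text{ and } c<b,\\ Q_bH_b&\text{if } e=0\text{ and } c\geq b.\end{cases}$$
In particular, $M_b=(Q_b-1)H_b$.
\end{lemma}

\begin{proof}
We have $\pr_{a-1}^*S_j=\pr_a^*S_j$ unless $j=i_a$. Also $\pr_r^*S_{\sigma(j)}=q\pr_0^*S_j$, because $\pr_r=F\circ\pr_0$ on $X$. Now apply these two relations to $i_b,\sigma(i_b),\ldots,\sigma^{d_b-1}(i_b)$ in turn.
\end{proof}

Since $\alpha_i=\sum_j\langle\alpha_i,\alpha_j^\vee\rangle\omega_j$, Lemma \ref{filtration}(2) and Lemma \ref{pullback} give
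\begin{equation}\label{Da}
D_a=\delta_aH_a-\sum_{b\neq a}\kappa_{ab}H_b\quad\text{in }\operatorname{Pic}X,
\end{equation}
where $\kappa_{ab}>0$ if $a$ and $b$ are joined in $\Gamma$, and $\kappa_{ab}=0$ otherwise. The constants are the following.

\begin{itemize}
\item We call a vertex \emph{Hermitian} if it consists of two adjacent nodes. Then $\delta_a=q^2-q+1$. For all the other vertices, $\delta_a=Q_a+1$.
\item We call an edge $\{a,b\}$ \emph{ordinary} if $d_a=d_b$ and the roots $\alpha_{i_a},\alpha_{i_b}$ have the same length. Let $a<b$. Then $(\kappa_{ab},\kappa_{ba})=(1,Q_a)$ if the nodes $i_a$ and $i_b$ are adjacent. Otherwise $d_a=2$ and $(\kappa_{ab},\kappa_{ba})=(q,q)$. In both cases $\kappa_{ab}\kappa_{ba}=Q_a=Q_b$.
\item Any other edge can be written as $\{u,v\}$ with $Q_v=q$, where either $\alpha_{i_u}$ is short and $\alpha_{i_v}$ is long, or $d_u>1$. Put $m=-\langle\alpha_{i_v},\alpha_{i_u}^\vee\rangle$ in the first case, and $m=1+q+\cdots+q^{d_u-1}$ in the second. Then $(\kappa_{uv},\kappa_{vu})$ is $(1,qm)$ if $u<v$, and $(q,m)$ if $v<u$.
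\end{itemize}
In the last item, $(m,Q_u)$ is one of $(2,q)$, $(3,q)$, $(1+q,q^2)$ and $(1+q+q^2,q^3)$. Therefore
\begin{equation}\label{mQ}
m\leq Q_u\quad\text{and}\quad qm\leq 2Q_u,\quad\text{unless $G$ is of type $G_2$.}
\end{equation}

For $r\geq 2$, the tree $\Gamma$ has one of three shapes.
\begin{enumerate}
\item[(I)] All the edges are ordinary and no vertex is Hermitian. This happens in the split types $A$, $D$, $E$ and for $SL_{r+1}\times SL_{r+1}$.
\item[(II)] $\Gamma$ is a path with exactly one edge which is not ordinary, and no vertex is Hermitian. This happens in the types $B_r$, $C_r$, $F_4$, $G_2$, ${}^2A_{2r-1}$, ${}^2D_{r+1}$, ${}^2E_6$ and ${}^3D_4$.
\item[(III)] $\Gamma$ is a path with ordinary edges, and one of its ends is Hermitian. This is type ${}^2A_{2r}$. We denote the Hermitian vertex by $h$ and its neighbour by $g$. If $r\geq3$, we denote the other neighbour of $g$ by $f$.
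\end{enumerate}

\begin{example}\label{U7}
Let $G$ be of type ${}^2A_6$. Then $f=\{1,6\}$, $g=\{2,5\}$ and $h=\{3,4\}$. After applying $\sigma$, we may assume that $s_2$ occurs in the Coxeter element. Then $\kappa_{fg}$ is $1$ if $s_1$ precedes $s_2$, it is $q$ if $s_6$ occurs, and it is $q^2$ if $s_1$ follows $s_2$. The same rule, with $s_3,s_4$ in place of $s_1,s_6$, gives $\kappa_{hg}$. Comparing with \eqref{exc}, we see that
$$\ui\ \text{ is exceptional}\iff\kappa_{fg}<\kappa_{hg}.$$
\end{example}

Let $C_b$ be the connected component of the smooth curve $\bigcap_{a\neq b}D_a$ which contains $o$.

\begin{lemma}\label{curves}\
\begin{enumerate}
\item $H_a$ is trivial on $D_a$. We have $H_a\cdot C_b=0$ for $a\neq b$, and $H_b\cdot C_b>0$.
\item $H^0(X,-tH_b)=0$ for $t\geq1$.
\item If $r\geq 2$, then the image of the morphism defined by $H_b$ has dimension at least two.
\end{enumerate}
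\end{lemma}

\begin{proof}
Proof of (1): The first two assertions follow from Lemma \ref{levi}(2). The map $\pr_0$ is injective on $C_b$, so the ample divisor $\sum_jS_j$ has positive degree on $C_b$. By Lemma \ref{pullback}, this degree is a positive multiple of $H_b\cdot C_b$.

Proof of (2): $X$ is connected, and $H_b$ is effective and nonzero by (1).

Proof of (3): Let $a$ be a neighbour of $b$. We compute on the component through $o$ of the surface $\bigcap_{c\neq a,b}D_c$. By (1), $H_b\cdot D_a>0$ and $H_b\cdot D_b=0$. By \eqref{Da}, these relations read
$$\delta_aH_a\cdot H_b>\kappa_{ab}H_b^2\geq0,\qquad \delta_bH_b^2=\kappa_{ba}H_a\cdot H_b.$$
Hence $H_b^2>0$ on this surface.
\end{proof}

In particular, the $H_a$ are linearly independent in $\operatorname{Pic}X$. We say that $\lambda=\sum_a\lambda_aH_a$ is \emph{dominant} if $\lambda_a\geq0$ for all $a$, or equivalently, if $\lambda\cdot C_a\geq0$ for all $a$. For $n\in\mathbb N^r$, we write $nD=\sum_an_aD_a$.

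For the rest of this section, let $r\geq2$. We fix a vertex $c$ and an $n\in\mathbb N^r$ such that $\lambda=M_c-nD$ is dominant. Thus, for every vertex $a$,
\begin{equation}\label{ineq}
\lambda_a=\epsilon_a(Q_a-1)-\delta_an_a+\sum_{b\neq a}\kappa_{ba}n_b\geq0,
\end{equation}
where $\epsilon_c=1$ and $\epsilon_a=0$ for $a\neq c$.

By an \emph{arm} at a vertex $b$ we mean a component $A$ of $\Gamma\setminus\{b\}$ without Hermitian vertices, such that $A\cup\{b\}$ is a path with ordinary edges and $b$ is one of its ends.

\begin{lemma}\label{arm}
Let $A$ be an arm at $b$, let $a\in A$ be the neighbour of $b$, and let $Q=Q_b$. Put $\epsilon=1$ if $c\in A$, and $\epsilon=0$ otherwise. Then we have:
\begin{enumerate}
\item If $n_a>0$, then $\kappa_{ba}n_b\geq Qn_a+1-\epsilon(Q-1)$.
\item If $n_a=0$ or $n_b=0$, then $n$ vanishes on $A$.
\item If $n_b>0$, then $\kappa_{ab}n_a\leq n_b-1+\epsilon(Q-1)$.
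\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the size of $A$. Note that $A\setminus\{a\}$ is empty or an arm at $a$. If $n_a=0$, then $n$ vanishes on $A$ by induction, and there is nothing more to prove.

Let $n_a>0$. By \eqref{ineq} at $a$, and by (3) for $A\setminus\{a\}$, we have
$$(Q+1)n_a\leq\kappa_{ba}n_b+n_a-1+\epsilon(Q-1).$$
This is (1). It forces $n_b>0$, which proves (2).

For (3), recall that $Q=\kappa_{ab}\kappa_{ba}$. If $\epsilon=0$, then (1) gives $n_b>\kappa_{ab}n_a$, as required. If $\epsilon=1$, then (1) reads $\kappa_{ba}n_b\geq Q(n_a-1)+2$. When $\kappa_{ba}=1$, this is exactly (3). When $\kappa_{ba}>1$, it gives $\kappa_{ab}(n_a-1)\leq n_b-1$, and (3) follows since $\kappa_{ab}\leq Q-1$.
\end{proof}

\begin{proposition}\label{numerical}
If $n\neq0$, then one of the following holds.
\begin{enumerate}
\item $G$ is of type $G_2$, and $\lambda_a\leq q-2$ for both vertices $a$.
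\item $G$ is of type ${}^2A_{2r}$, and $\lambda=M_h-D_h=(q-2)H_h+\kappa_{hg}H_g$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Case 1:} $\Gamma$ has shape (I). All the $Q_a$ have the same value $Q$, and there is a vertex $b$ whose complement consists of at most three arms. By Lemma \ref{arm}(2), $n_b>0$. By \eqref{ineq} and Lemma \ref{arm}(3),
$$(Q+1)n_b\leq3(n_b-1)+Q-1.$$
This says that $(Q-2)(n_b-1)\leq-2$, which is impossible.

\underline{Case 2:} $\Gamma$ has shape (II). Removing the edge $\{u,v\}$ divides $\Gamma$ into two sides. Let $\epsilon$ be $1$ if $c$ lies on the side of $u$, and $0$ otherwise. By \eqref{ineq} and Lemma \ref{arm}(3),
\begin{align*}
\kappa_{vu}n_v&\geq Q_un_u+1-\epsilon(Q_u-1)&&\text{if } n_u>0,\\
\kappa_{uv}n_u&\geq qn_v+1-(1-\epsilon)(q-1)&&\text{if } n_v>0.
\end{align*}
By Lemma \ref{arm}(2), one of $n_u,n_v$ is positive. These inequalities then show that both are.

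Let $\epsilon=1$. Since $\kappa_{uv}$ divides $q$, the second inequality gives $n_u-1\geq qn_v/\kappa_{uv}$. The first gives $\kappa_{vu}n_v>Q_u(n_u-1)$. Hence $qm=\kappa_{uv}\kappa_{vu}>qQ_u$.

Let $\epsilon=0$. Then $\kappa_{uv}n_u\geq q(n_v-1)+2$ and $\kappa_{vu}n_v>Q_un_u$. If $\kappa_{uv}=q$, we get $n_u\geq n_v$, and so $m>Q_u$. If $\kappa_{uv}=1$, we get $n_u\geq2n_v$, and so $qm>2Q_u$.

By \eqref{mQ}, $G$ is of type $G_2$ in each case. Let $b$ be the vertex different from $c$. Since $\kappa_{bc}\kappa_{cb}=3q$ and $n_c\geq1$, we have
$$(q+1)\lambda_c+\kappa_{bc}\lambda_b=q^2-1-(q^2-q+1)n_c\leq q-2.$$
This gives (1).

\underline{Case 3:} $\Gamma$ has shape (III). The complement of $h$ is an arm at $h$, so $n_h>0$. By \eqref{ineq} and Lemma \ref{arm}(3), $(q^2-q+1)n_h\leq n_h+q^2-2$. Since $q^2-2<2(q^2-q)$, we get $n_h=1$.

Suppose that $c\neq h$. Then \eqref{ineq} at $h$ gives $\kappa_{gh}n_g\geq q^2-q+1>q$. On the other hand, Lemma \ref{arm}(1) gives $\kappa_{hg}\geq q^2(n_g-1)+2$. As $\kappa_{hg}\in\{1,q,q^2\}$, this forces $n_g=1$ and $\kappa_{hg}\geq q$. Then $\kappa_{gh}n_g\leq q$, a contradiction.

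Thus $c=h$. Now Lemma \ref{arm}(3) gives $n_g=0$, and Lemma \ref{arm}(2) gives $nD=D_h$. This proves (2).
\end{proof}

\section{Cohomology module $H^0$ of line bundles on Coxeter varieties}

In Sections 4--7 we assume that $r\geq2$. In this section we determine which combinations of the $H_a$ have a nonzero section.

We need one fact from modular representation theory: in a simple $kG^F$-module, the space of $U^F$-fixed vectors has dimension one (see \cite{Cu} or \cite[Theorem 6.12]{CE}). Applied to the dual of a simple module $V$, it shows that the space of $U^F$-coinvariants of $V$ has dimension one. Since $U^F$ is a $p$-group, Nakayama's lemma shows that $V$ is spanned by the $U^F$-translates of a single vector.

\begin{proposition}\label{sections}
Let $\cN$ be an integral linear combination of $H_1,\ldots,H_r$. Then $H^0(X,\cN)\neq0$ if and only if $\cN-nD$ is dominant for some $n\in\mathbb N^r$.
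\end{proposition}

\begin{proof}
The condition is sufficient because the $H_a$ and the $D_a$ are effective. Conversely, let $V$ be a simple $G^F$-submodule of $H^0(X,\cN)$. Choose $\tau\in V$ whose $U^F$-translates span $V$.

The set $\bigcap_aD_a=(G/B)^F$ is a single $G^F$-orbit. At a point $x$ of this set, local equations $y_a$ of the $D_a$ form a regular system of parameters. After trivializing $\cN$ at $x$, we can expand every section as a power series in $y_1,\ldots,y_r$. Fix such choices at $o$, and let $\Sigma\subset\mathbb N^r$ be the set of exponents which occur in the expansion of $\tau$ at $o$. Choose $n\in\Sigma$ for which $|n|=\sum_an_a$ is minimal. We fix a vertex $b$, and prove that $(\cN-nD)\cdot C_b\geq0$.

Let $\gamma=(\gamma_a)_{a\neq b}$ be positive real numbers which are linearly independent over $\mathbb Q$, and put $\gamma(\mu)=\sum_{a\neq b}\gamma_a\mu_a$. Order $\mathbb N^r$ by comparing the pairs $(\gamma(\mu),\mu_b)$ lexicographically. For a nonzero section $\varphi$ and $x\in(G/B)^F$, let $\nu_x(\varphi)$ be the least exponent in the expansion of $\varphi$ at $x$. It does not change when the $y_a$ or the trivialization are multiplied by units. Hence $\nu_{g'x}(g'\varphi)=\nu_x(\varphi)$ for $g'\in G^F$.

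\underline{Step 1:} We prove that $\nu_x(\tau)\geq\nu_o(\tau)$ for every $x\in(G/B)^F$.

The group $U^F$ fixes $o$, so $\nu_o$ takes the same value on all the $U^F$-translates of $\tau$. Therefore $\nu_o(\varphi)\geq\nu_o(\tau)$ for every nonzero $\varphi\in V$. If $x=g'o$ with $g'\in G^F$, we get $\nu_x(\tau)=\nu_o(g'^{-1}\tau)\geq\nu_o(\tau)$.

\underline{Step 2:} We prove that $\mu=\nu_o(\tau)$ satisfies $(\cN-\mu D)\cdot C_b\geq0$.

Remove from $X$ the components of $\bigcap_{a\neq b}D_a$ other than $C_b$. For a real number $s$, let $\cI_s$ be the sum of the ideals $\cO(-\sum_{a\neq b}\mu'_aD_a)$ with $\mu'\in\mathbb N^{r-1}$ and $\gamma(\mu')\geq s$. Define $\cI_{>s}$ in the same way. There is a largest $s$ such that $\tau$ is a section of $\cI_s\otimes\cN$. It equals $\gamma(\mu')$ for a unique $\mu'$, and
$$\cI_s/\cI_{>s}\simeq\cO_{C_b}\Big(-\sum_{a\neq b}\mu'_aD_a\Big).$$
So $\tau$ induces a nonzero section $\bar\tau$ of $\cN-\sum_{a\neq b}\mu'_aD_a$ on the irreducible curve $C_b$. At each $x\in C_b\cap D_b$, the exponent $\nu_x(\tau)$ has the entries $\mu'_a$ for $a\neq b$, and its $b$-th entry is the order of vanishing of $\bar\tau$ at $x$.

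Taking $x=o$, we get $\mu'_a=\mu_a$ for $a\neq b$. By Step 1, $\bar\tau$ vanishes to order at least $\mu_b$ at every point of $C_b\cap D_b$. This intersection is transversal, so
$$\Big(\cN-\sum_{a\neq b}\mu_aD_a\Big)\cdot C_b\geq\mu_b\,D_b\cdot C_b.$$
This proves Step 2.

\underline{Step 3:} We prove that $(\cN-nD)\cdot C_b\geq0$.

Let $\bar\Sigma\subset\mathbb N^{r-1}$ be obtained from $\Sigma$ by omitting the $b$-th coordinate. By Dickson's lemma, the convex hull of $\bar\Sigma+\mathbb R_{\geq0}^{r-1}$ is a polyhedron with finitely many vertices. Each vertex is the unique point of the polyhedron at which some $\gamma$ as above is minimal. So, by Step 2, above the $j$-th vertex there is a $\mu^{(j)}\in\Sigma$ with $(\cN-\mu^{(j)}D)\cdot C_b\geq0$.

The image of $n$ lies in the polyhedron. Hence there is a convex combination $\mu$ of the $\mu^{(j)}$ such that $n_a\geq\mu_a$ for all $a\neq b$. By the choice of $n$ we have $|n|\leq|\mu|$, and therefore $n_b\leq\mu_b$. By \eqref{Da} and Lemma \ref{curves}(1), $D_a\cdot C_b\leq0$ for $a\neq b$, while $D_b\cdot C_b>0$. It follows that
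$$(\cN-nD)\cdot C_b\geq(\cN-\mu D)\cdot C_b\geq0.$$
Since $n$ does not depend on $b$, the class $\cN-nD$ is dominant.
\end{proof}

\begin{corollary}\label{forms}
Let $b$ be a vertex and let $t\geq0$.
\begin{enumerate}
\item If $t\geq2(Q_b-1)$, then $H^0(X,\Omega^1_X(\log D)(-tH_b))=0$.
\item If $G$ is not of type $G_2$ or ${}^2A_{2r}$, then $H^0(X,\Omega^1_X(-tH_b))=0$.
\item If $G$ is of type ${}^2A_{2r}$, $b\neq h$ and $t>\kappa_{hb}$, then $H^0(X,\Omega^1_X(-tH_b))=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{filtration}, $\Omega^1_X(\log D)$ has a filtration with quotients $M_c$, and $\Omega^1_X$ has one with quotients $M_c-D_c$. Suppose that one of the groups in question is nonzero. By Proposition \ref{sections}, there are $c$ and $n$ such that $\lambda=M_c-nD$ is dominant and $\lambda_b\geq t$. In (2) and (3) we have moreover $n\neq0$, and this contradicts Proposition \ref{numerical}.

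In (1), we have $\lambda_b\leq Q_b-1$ if $n=0$. If $n\neq0$, then Proposition \ref{numerical} gives either $\lambda_b\leq q-2$, or $\lambda_b\leq q^2=Q_b$. In each case $\lambda_b<2(Q_b-1)$, a contradiction.
\end{proof}

\section{Cohomology module $H^1$ of line bundles on Coxeter varieties}

Let $Y$ be a smooth projective variety, and let $\Phi$ be its absolute Frobenius. Let $B\Omega^1\subset\Phi_*\Omega^1_Y$ be the sheaf of locally exact forms. By the Cartier isomorphism, $B\Omega^1$ and $\Phi_*\Omega^1_Y/B\Omega^1$ are locally free. We have the exact sequence
\begin{equation}\label{B1}
0\longrightarrow\cO_Y\longrightarrow\Phi_*\cO_Y\overset{d}{\longrightarrow}B\Omega^1\longrightarrow0.
\end{equation}
Following \cite{Ta}, we tensor it with a line bundle $\cN$ and obtain the exact sequence
\begin{equation}\label{tango}
H^0(Y,p\cN)\longrightarrow H^0(Y,B\Omega^1\otimes\cN)\longrightarrow H^1(Y,\cN)\longrightarrow H^1(Y,p\cN).
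\end{equation}
Its second term is a subspace of $H^0(Y,\Omega^1_Y(p\cN))$.

The following lemma is well known (see \cite{Mu} and \cite{Fu}); we recall a short proof.

\begin{lemma}\label{asymptotic}
Let $Y$ be connected, and let $H$ be a globally generated line bundle on $Y$ whose morphism has image of dimension at least two. Then $H^1(Y,-tH)=0$ for $t\gg0$.
\end{lemma}

\begin{proof}
Let $\dim Y\geq3$. By Fujita's vanishing theorem \cite{Fu} and Serre duality, there is a smooth very ample divisor $A$ such that $H^1(Y,-A-tH)=0$ for all $t\geq0$. Then $H^1(Y,-tH)$ injects into $H^1(A,-tH)$. The hypothesis on $H$ means that $H^2\cdot A^{\dim Y-2}>0$, so it also holds on $A$. We may therefore assume that $Y$ is a surface.

Then $H$ is the pull back of an ample line bundle under a birational morphism $\psi$ onto a normal surface. We have $R^1\psi_*\cO_Y(K_Y)=0$ in every characteristic (see \cite[Theorem 10.4]{Ko}). So $H^1(Y,K_Y+tH)=0$ for $t\gg0$ by Serre's vanishing theorem, and we conclude by duality.
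\end{proof}

\begin{proposition}\label{H1}
Let $b$ be a vertex and let $t\geq1$. Then $H^1(X,-tH_b)=0$ in each of the following cases.
\begin{enumerate}
\item $t\geq Q_b-1$.
\item $G$ is not of type $G_2$ or ${}^2A_{2r}$.
\item $G$ is of type ${}^2A_{2r}$, $b\neq h$ and $t\geq\kappa_{hb}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Corollary \ref{forms}, $H^0(X,\Omega^1_X(-p^etH_b))=0$ for all $e\geq1$. So by \eqref{tango}, $H^1(X,-tH_b)$ injects into $H^1(X,-p^etH_b)$ for every $e$. The latter group is zero for large $e$, by Lemma \ref{curves}(3) and Lemma \ref{asymptotic}.
\end{proof}

\begin{lemma}\label{normal}\
\begin{enumerate}
\item $H^0(D_a,\cO_{D_a}(tD_a))=0$ for all $a$ and all $t\geq1$.
\item Let $r\geq3$. Then $H^1(D_a,\cO_{D_a}(D_a))=0$, unless $\ui$ is exceptional and $a=f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma$ is a tree, each component of $\Gamma\setminus\{a\}$ contains exactly one neighbour $b$ of $a$. Let $X_b$ be the Coxeter variety of that component, for the corresponding subword of $\ui$. Its constants $\delta$ and $\kappa$ are the same as those of $X$. By Lemma \ref{levi} and \eqref{Da}, each component of $D_a$ is isomorphic to $\prod_bX_b$, and $\cO(D_a)$ restricts to the exterior tensor product of the line bundles $-\kappa_{ab}H_b$.

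Now Lemma \ref{curves}(2) and the K\"unneth formula give (1). They also give (2) if $a$ has at least two neighbours.

Suppose that $a$ has only one neighbour $b$. Then $\dim X_b=r-1\geq2$, and we have to show that $H^1(X_b,-\kappa_{ab}H_b)=0$. The group of $X_b$ is not of type $G_2$. So Proposition \ref{H1}(2) applies, unless $G$ is of type ${}^2A_{2r}$ and $a$ is the end of $\Gamma$ opposite to $h$. In that case $b\neq h$, and Proposition \ref{H1}(3) applies provided that $\kappa_{ab}\geq\kappa_{hb}$. If $r\geq4$, this holds because $\kappa_{hb}=0$. If $r=3$, then $(a,b)=(f,g)$, and by Example \ref{U7} it holds when $\ui$ is not exceptional.
\end{proof}

\section{Cohomology modules of the tangent bundle of a Coxeter variety}

\begin{proposition}\label{tangent}\
\begin{enumerate}
\item $H^1(X,T_X(-\log D))=0$.
\item If $r\geq3$ and $\ui$ is not exceptional, then $H^1(X,T_X)=0$.
\end{enumerate}
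\end{proposition}

\begin{proof}
By Lemma \ref{filtration}(3) and Lemma \ref{pullback}, $T_X(-\log D)$ has a filtration with quotients $-(Q_a-1)H_a$. So (1) follows from Proposition \ref{H1}(1). Assertion (2) follows from (1), Lemma \ref{normal}(2) and the exact sequence
$$0\longrightarrow T_X(-\log D)\longrightarrow T_X\longrightarrow\bigoplus_a\cO_{D_a}(D_a)\longrightarrow0.$$
\end{proof}

\begin{lemma}\label{La}
$H^0(X,tL_a)=0$ for all $a$ and all $t\geq1$.
\end{lemma}

\begin{proof}
We have $tL_a=tD_a-tM_a$, and $M_a$ is trivial on $D_a$. So $tL_a$ has a filtration whose quotients are $-tM_a$ and the sheaves $\cO_{D_a}(jD_a)$ for $1\leq j\leq t$. None of them has a nonzero section, by Lemma \ref{curves}(2) and Lemma \ref{normal}(1).
\end{proof}

\begin{proposition}\label{nonrigid}
If $\ui$ is exceptional, then $H^1(X,T_X)\neq0$.
\end{proposition}

\begin{proof}
Two reduced expressions of a Coxeter element differ only by commutations. So by Lemma \ref{levi}(1), we may assume that $\ui$ is one of the words written in \eqref{exc}, or its image under $\sigma$. Then $f,g,h$ are the vertices numbered $1,2,3$. By Example \ref{U7}, $p\kappa_{12}\leq\kappa_{32}$. By Lemma \ref{pullback}, $L_1$ is the line bundle of the divisor $2H_1-\kappa_{12}H_2$.

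Let $i=i_3$. The projection $U^+\to\mathbb G_a$ onto the root subgroup of $\alpha_i$ is a homomorphism. Let $\xi$ be the resulting function on the big cell $U^+o$. Its differential along the fibres of $\pi_i$ is a nonzero $U^+$-invariant rational section of $\cL(-\alpha_i)$. The divisor of this section is supported on the $S_j$, so it equals $-\sum_j\langle\alpha_i,\alpha_j^\vee\rangle S_j$.

By Lemma \ref{filtration}(3), the differential of $\pr_2$ is the surjection $T_X\to L_3$. Hence $\beta=d(\xi\circ\pr_2)$ is a nonzero rational section of the subbundle $-L_3$ of $\Omega^1_X$. By Lemma \ref{pullback}, its divisor is
$$-\sum_j\langle\alpha_i,\alpha_j^\vee\rangle\pr_2^*S_j=(q-2)H_3+\kappa_{32}H_2.$$
Since $p\kappa_{12}\leq\kappa_{32}$, the form $\beta$ is a global section of $\Omega^1_X(2pH_1-p\kappa_{12}H_2)$. In other words, it is a global section of $\Phi_*\Omega^1_X\otimes L_1$. At the generic point it lies in $B\Omega^1\otimes L_1$. As $\Phi_*\Omega^1_X/B\Omega^1$ is locally free, it does so everywhere.

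Thus $H^0(X,B\Omega^1\otimes L_1)\neq0$. By \eqref{tango} and Lemma \ref{La}, we get $H^1(X,L_1)\neq0$. Lemma \ref{La} also shows that $H^0(X,T_X/L_1)=0$. Therefore $H^1(X,L_1)$ injects into $H^1(X,T_X)$.
\end{proof}

\section{The obstruction to lifting modulo $p^2$}

Let $Y$ be a smooth projective variety, and let $E$ be a divisor on it with simple normal crossings, possibly empty. Let $Z\Omega^1(\log E)\subset\Phi_*\Omega^1_Y(\log E)$ be the sheaf of closed forms. The Cartier operator gives the exact sequence
\begin{equation}\label{Z1}
0\longrightarrow B\Omega^1\longrightarrow Z\Omega^1(\log E)\longrightarrow\Omega^1_Y(\log E)\longrightarrow0.
\end{equation}
For a line bundle $\cN$, we compose the connecting maps of \eqref{Z1} and \eqref{B1} to get
$$\partial:H^0(Y,\Omega^1_Y(\log E)\otimes\cN)\longrightarrow H^1(Y,B\Omega^1\otimes\cN)\longrightarrow H^2(Y,\cN).$$
The map $\partial$ is functorial in $\cN$, and it is compatible with the inclusion $\Omega^1_Y\subset\Omega^1_Y(\log E)$. For $E=\emptyset$, it commutes with restriction to smooth closed subvarieties, because $\Phi$, $d$ and the Cartier operator do.

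By \cite[Th\'eor\`eme 2.1 and Section 4.2]{DI}, if $(Y,E)$ lifts to $W_2(k)$, then the complex $\Phi_*\cO_Y\to Z\Omega^1(\log E)$ is isomorphic in the derived category to the direct sum of its shifted cohomology sheaves. This holds for every $p$ and in every dimension, since only the degrees $0$ and $1$ are involved. Consequently,
\begin{equation}\label{DIcrit}
\text{if $(Y,E)$ lifts to $W_2(k)$, then $\partial=0$ for every $\cN$.}
\end{equation}

On the Coxeter variety $X$, the surjections $T_X\to L_r$ and $T_X(-\log D)\to-M_r$ of Lemma \ref{filtration}(3) define nonzero sections
$$\eta\in H^0(X,\Omega^1_X(L_r)),\qquad\theta\in H^0(X,\Omega^1_X(\log D)(-M_r)).$$

\begin{proposition}\label{obstruction}\
\begin{enumerate}
\item $\partial\theta\neq0$.
\item Let $r\geq3$. Then $\partial\eta\neq0$, except possibly when $\ui$ is exceptional and its last letter lies in $f$.
\end{enumerate}
\end{proposition}

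\begin{proof}
Proof of (1): Take $\cN=-M_r=-(Q_r-1)H_r$. By Corollary \ref{forms}(1),
$$H^0(X,Z\Omega^1(\log D)\otimes\cN)\subset H^0(X,\Omega^1_X(\log D)(-pM_r))=0.$$
So the first connecting map is injective. By Proposition \ref{H1}(1),
$$H^1(X,\Phi_*\cO_X\otimes\cN)=H^1(X,-pM_r)=0.$$
So the second connecting map is injective too.

Proof of (2): Since $L_r=D_r-M_r$ and $M_r$ is trivial on $D_r$, we have the exact sequence
$$0\longrightarrow\cO_X(-M_r)\longrightarrow\cO_X(L_r)\longrightarrow\cO_{D_r}(D_r)\longrightarrow0.$$
By Lemma \ref{normal}(2), the map $H^2(X,-M_r)\to H^2(X,L_r)$ is injective. The sections $\theta$ and $\eta$ have the same image in $H^0(X,\Omega^1_X(\log D)(L_r))$. So this map sends $\partial\theta$ to $\partial\eta$, and (2) follows from (1).
\end{proof}

\begin{corollary}\label{logrigid}
The pair $(X,D)$ is arithmetically rigid.
\end{corollary}

\begin{proof}
It does not lift to $W_2(k)$, by Proposition \ref{obstruction}(1) and \eqref{DIcrit}. Now apply Proposition \ref{tangent}(1) and Lemma \ref{hull}.
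\end{proof}

\section{Main Theorem}

We return to a simple group $G$ and an arbitrary word $\ui=(i_1,\ldots,i_\ell)$. Let $X=X(\ui)$. Part (1) below is a little more general than the statement in the introduction.

\begin{theorem}\label{main}\
\begin{enumerate}
\item If the support of $\ui$ has a connected component with at least three vertices, then $X$ does not lift to $W_2(k)$.
\item Let $\ui$ be a Coxeter word and let $r\geq3$. Then $H^1(X,T_X)=0$ if and only if $\ui$ is not exceptional. When this holds, $X$ is arithmetically rigid.
\item Let $\ui$ be a Coxeter word and let $r\geq3$. Then $X$ does not lift to characteristic zero.
\end{enumerate}
\end{theorem}

\begin{proof}
Proof of (1): Let $\Lambda$ be such a component. By Lemma \ref{levi}(1), we may move the letters belonging to $\Lambda$ to the end of $\ui$.

\underline{Step 1:} We find, possibly after further commutations, a subword $\uj$ of length three which ends at the last letter of $\ui$, is a Coxeter word for a connected subgraph of $\Lambda$, and is not excluded in Proposition \ref{obstruction}(2).

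Choose a connected subgraph of $\Lambda$ with three vertices which contains the orbit of $i=i_\ell$. Choose a letter of $\ui$ from each of its other two vertices. The resulting subword will do, unless $G$ is of type ${}^2A_{2r}$, the subgraph is $\{f,g,h\}$, and $i\in f$. Assume that this is the case.

If $\Lambda$ has more than three vertices, then it contains a neighbour $f'\neq g$ of $f$, and we use the subgraph $\{f',f,g\}$ instead. So let $\Lambda=\{f,g,h\}$, and let $j\in g$ be the node adjacent to $i$. If $j$ occurs in $\ui$, we choose it for our subword. Then $\kappa_{fg}=q^2$, and $\uj$ is not exceptional.

If $j$ does not occur, then no letter of $\ui$ is adjacent to $i$. We move all the occurrences of $i$ to the beginning of the word. The new last letter lies in $\Lambda$. If it lies in $g$ or $h$, any choice of $\uj$ will do. Otherwise it is $\sigma(i)$. Its neighbour $\sigma(j)$ does occur in $\ui$, because $g\in\Lambda$, and we are in the previous situation. This proves Step 1.

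\underline{Step 2:} By Lemma \ref{filtration}(1) and Lemma \ref{levi}(2), the component $Y$ of $X(\uj)\subset X$ through $o$ is a Coxeter variety of dimension three. Let $\eta_X\in H^0(X,\Omega^1_X(L_\ell))$ be given by the differential of $\pr_{\ell-1}$. Since $\uj$ ends at the last letter of $\ui$, the restriction of $\pr_{\ell-1}$ to $Y$ is the projection $\pr_2$ of $Y$. So $L_\ell$ restricts to the bundle $L_3$ of $Y$, and $\eta_X$ restricts to the section $\eta$ of $Y$.

Hence $\partial\eta_X$ restricts to $\partial\eta$, which is nonzero by Proposition \ref{obstruction}(2). By \eqref{DIcrit}, $X$ does not lift to $W_2(k)$.

Proof of (2): The equivalence is the combination of Proposition \ref{tangent}(2) and Proposition \ref{nonrigid}. Arithmetic rigidity follows from (1) and Lemma \ref{hull}.

Proof of (3): By (2), we may assume that $\ui$ is exceptional. As in Proposition \ref{nonrigid}, we number $f,g,h$ as $1,2,3$. Then $\kappa_{12}\in\{1,q\}$.

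Suppose that $X$ lifts over a noetherian local domain $R$ of characteristic zero. After completing $R$ and dividing by a minimal prime, we may assume that $R$ is complete. The obstructions to lifting $D_a$ inside the lifting of $X$ lie in $H^1(D_a,\cO_{D_a}(D_a))$. So by Lemma \ref{normal}(2) and Grothendieck's existence theorem, $D_2$ and $D_3$ lift.

Let $Y$ be the component of $D_3$ through $o$. It is a Coxeter surface for $SL_3\times SL_3$, and it lifts over $R$ together with $Y\cap D_2$. Each of $Y\cap D_1$ and $Y\cap D_2$ consists of
$$N=|\mathbb P^2(\mathbb F_{q^2})|=q^4+q^2+1$$
disjoint curves, which are translates of $C_2$ and of $C_1$ respectively. For $a=1,2$, the curve $C_a$ is the graph of the $q$-th power map in $\mathbb P^1\times\mathbb P^1$. Thus $C_a\simeq\mathbb P^1$ and $H_a\cdot C_a=1$. By \eqref{Da}, $C_2^2=-\kappa_{12}$ and $C_1^2=-\kappa_{21}$ on $Y$.

\underline{Case 1:} $\kappa_{12}=1$. The components of $Y\cap D_1$ have normal bundle $\cO_{\mathbb P^1}(-1)$ in $Y$, so they lift as well. Thus $Y$ lifts with its whole boundary, which contradicts Corollary \ref{logrigid}.

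\underline{Case 2:} $\kappa_{12}=q$. Then $\kappa_{21}=q$. On $Y$ we have $H_1\cdot D_1=H_2\cdot D_2=0$ and $H_1\cdot D_2=N$. By \eqref{Da}, these relations give
$$H_1^2=H_2^2=q,\qquad H_1\cdot H_2=q^2+1.$$
The tangent bundle of $Y$ is an extension of $L_2=2H_2-qH_1$ by $L_1=2H_1-qH_2$. Hence
$$c_2(Y)=L_1\cdot L_2=N+3,\qquad K_Y^2=(q-2)^2(H_1+H_2)^2\geq0.$$
Since $N\geq21$, Noether's formula gives $\chi(\cO_Y)\geq2$.

Let $Y'$ be the geometric generic fibre of the lifting of $Y$. It has the same $c_2$ and the same $\chi(\cO)$ as $Y$. By Corollary \ref{forms}(2) and semicontinuity, $H^0(Y',\Omega^1_{Y'})=0$. So Hodge theory gives
$$h^{1,1}(Y')=c_2(Y')-2\chi(\cO_{Y'})\leq N-1.$$
But $Y'$ contains $N$ disjoint curves of self-intersection $-q$, and their classes are linearly independent. This contradiction completes the proof of the theorem.
\end{proof}

\begin{corollary}\label{pairs}
Assume that the support of $\ui$ contains an edge of $\Gamma$. If $(X,D)$ deforms over an Artin local ring $A$ with residue field $k$, then $pA=0$. If $\ui$ is a Coxeter word, then moreover the deformation is trivial.
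\end{corollary}

\begin{proof}
The second assertion is Corollary \ref{logrigid}. For the first, choose a subword $\uj$ of length two whose support is an edge. The intersection of the deformed divisors of the remaining letters is a deformation of $X(\uj)$, and the other two divisors cut out a deformation of its boundary. The component of $X(\uj)$ through $o$ is a Coxeter surface. So $pA=0$ by Corollary \ref{logrigid}.
\end{proof}

\end{document}
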